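\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}

\title{An Elementary Proof that Dual Associahedra are Unobstructed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Christophersen and Ilten that $T^2$ vanishes for the Stanley-Reisner ring of the dual associahedron. The proof starts from the definition of $T^2$ by generators and relations. It uses no topology and is valid over any commutative ring.
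\end{abstract}

\section*{Introduction}

In \cite[Theorem 5.3]{CI14}, Christophersen and Ilten proved that $T^2_{A_n}=0$, where $A_n$ is the Stanley-Reisner ring of the complex $\A_n$ of non-crossing diagonals in an $n$-gon. This is the main result of their paper, and they use it to find toric degenerations of $G(2,n)$ and its linear sections.

Their proof is built on the theorem of Altmann and Christophersen \cite{AC04} which expresses the graded pieces of $T^2$ as relative cohomology groups. A reduction to links, a formula for the cotangent cohomology of tensor products and an induction on $n$ leave two kinds of degrees. These are settled by topology, using that $\A_n$ is a sphere \cite{Lee89} and that the links of two crossing diagonals intersect in a ball. Ilten, N\'ajera Ch\'avez and Treffinger \cite{INCT21} extended the result to skew-symmetric cluster complexes of finite type, checking the same topological criterion by categorification. More recently Ilten, Meazzini and Petracci \cite{IMP26} derived topological formulas for higher cotangent cohomology from Koszul-Tate resolutions, and showed that $T^3_{A_n}=0$ in characteristic zero.

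In this note we prove $T^2_{A_n}=0$ (Theorem \ref{main}) without any of these tools. A cocycle has one component for each diagonal $v$, and we remove the components one at a time. The coboundary which removes the component at $v$ is found by dividing by a single variable, and it does not bring back any component removed earlier (Proposition \ref{remove}). The only geometry needed is that a diagonal which crosses the ear at a corner of a polygon must end in that corner (Lemma \ref{ears}). Apart from the definition of $T^2$, nothing is quoted from the literature.

The idea of fixing a multidegree and attending to its positive support comes from \cite{AC04}, and the division step is an algebraic form of the usual contraction of a cone. The work closest in method is that of Nematbakhsh \cite{Nem16}, who computes directly with the linear and Koszul relations of the edge ideal of a graph. His vanishing criteria for $T^2$ are for graphs without triangles, whereas the crossing graph of the diagonals has triangles for all $n\ge 6$.

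\section{Preliminaries}

\subsection{Flag complexes and dual associahedra}

Let $V$ be a finite set with a symmetric and irreflexive relation, which we call \emph{crossing}. Write $N(v)$ for the set of elements crossing $v$. The subsets of $V$ containing no crossing pair are the faces of a \emph{flag complex} $\K$. Its Stanley-Reisner ring over a commutative ring $k$ is $A=P/I$, where
$$P=k[x_v : v\in V], \qquad I=\langle x_ux_v : u\in N(v)\rangle .$$
The \emph{dual associahedron} $\A_n$, $n\ge 3$, is the case where $V$ is the set of diagonals of a convex $n$-gon, and two distinct diagonals cross if they meet in the interior of the polygon. We then write $A_n$ for $A$.

The ring $A$ is $\ZZ^V$-graded, the degree of $x_v$ being the standard basis vector $\epsilon_v$. The monomials whose support is a face form a $k$-basis. A non-zero homogeneous $m\in A$ is thus a scalar multiple of one such monomial, and we denote its support by $\supp m$. We have $x_vm=0$ if and only if $v$ crosses an element of $\supp m$.

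\subsection{The module $T^2$}

Let $F$ be the free $P$-module with a basis element $e_{uv}=e_{vu}$ of degree $\epsilon_u+\epsilon_v$ for each crossing pair. Let $R$ be the kernel of the map $F\to P$, $e_{uv}\mapsto x_ux_v$, and let $R_0\subseteq R$ be generated by the \emph{Koszul relations} $x_px_qe_{uv}-x_ux_ve_{pq}$. By definition (\cite{LS67}, see also \cite[Section 3]{Har10}),
$$T^2_A=\coker\big(\Hom_P(F,A)\longrightarrow \Hom_P(R/R_0,A)\big).$$
We call a $P$-linear map $\varphi:R\to A$ a \emph{cocycle} if it vanishes on $R_0$, and a \emph{coboundary} if it extends to $F$.

The module $R$ is generated by the Koszul relations and the \emph{linear relations}
$$x_we_{vu}-x_ue_{vw},\qquad u,w\in N(v).$$
Indeed, a homogeneous element $\sum\lambda_{uv}\,(x^{\bd}/x_ux_v)\,e_{uv}$ of $F$ is in $R$ exactly when $\sum\lambda_{uv}=0$. It is then a combination of differences $(x^{\bd}/x_ux_v)e_{uv}-(x^{\bd}/x_px_q)e_{pq}$. Such a difference is a multiple of a Koszul relation if the two pairs are disjoint, and of a linear relation otherwise.

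In particular $R/R_0$ is a finitely generated graded module, so every cocycle is a finite sum of homogeneous cocycles.

\section{Cocycles for flag complexes}

In this section $\K$ is any flag complex. The \emph{component at $v$} of a cocycle $\varphi$ is the alternating function
$$\varphi_v(u,w)=\varphi(x_we_{vu}-x_ue_{vw}),\qquad u,w\in N(v).$$
By the above, a cocycle is zero if all its components are.

\begin{lemma}
For $u,w,p\in N(v)$ and $q\in N(u)$, every cocycle $\varphi$ satisfies
\begin{align}
x_p\,\varphi_v(u,w)&=x_w\,\varphi_v(u,p)-x_u\,\varphi_v(w,p),\label{one}\\
x_q\,\varphi_v(u,p)&=x_p\,\varphi_u(v,q).\label{two}
\end{align}
\end{lemma}

\begin{proof}
The first identity holds already for the linear relations in $F$. For the second, note that
$$x_q(x_pe_{vu}-x_ue_{vp})-x_p(x_qe_{uv}-x_ve_{uq})=x_vx_pe_{uq}-x_ux_qe_{vp}$$
is a Koszul relation.
\end{proof}

Fix $v\in V$ and a homogeneous cocycle $\varphi$. Write the degree of $\varphi$ as $\bc-\epsilon_v$, so that $\varphi_v(u,w)$ has degree $\bc+\epsilon_u+\epsilon_w$. Put
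$$a=\{z\in V: c_z>0\},\qquad C=\{z\in V: z \text{ crosses no element of } a\}.$$
We say that $s,t\in C\cap N(v)$, not necessarily distinct, form a \emph{good pair} for $\varphi$ at $v$ if
\begin{itemize}
\item[(i)] no element of $C\cap N(v)$ crosses $s$ or $t$,
\item[(ii)] no element of $C$ other than $v$ crosses both $s$ and $t$, and
\item[(iii)] $c_t\ge 0$.
\end{itemize}

\begin{proposition}\label{remove}
If there is a good pair for $\varphi$ at $v$, then there is a coboundary $\psi$ of the same degree as $\varphi$ such that $\psi_v=\varphi_v$, and such that $\psi_u=0$ whenever $\varphi_u=0$.
\end{proposition}

\begin{proof}
Let $M$ be the sum of the graded pieces of $A$ with degree in $\bc+\sum_{u\in N(v)}\ZZ_{\ge0}\,\epsilon_u$. The support of a non-zero homogeneous element of $M$ is a face lying between $a$ and $a\cup N(v)$, so it is contained in $a\cup(C\cap N(v))$. By (i), and since $s,t\in C$, multiplication by $x_s$ and by $x_t$ is therefore injective on $M$.

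By (iii) we may write $\varphi_v(u,t)=x_tg_u$ for each $u\in N(v)$, with $g_u\in M$ of degree $\bc+\epsilon_u$. Setting $p=t$ in \eqref{one} and cancelling $x_t$ gives
$$\varphi_v(u,w)=x_wg_u-x_ug_w\qquad\text{for all } u,w\in N(v).$$
Define $\psi:F\to A$ by $\psi(e_{vu})=g_u$ for $u\in N(v)$, and by zero on the other basis elements. Then $\psi$ has degree $\bc-\epsilon_v$ and $\psi_v=\varphi_v$.

Now let $u\ne v$ and $\varphi_u=0$. If $u\notin N(v)$, then $\psi_u=0$ by construction. If $u\in N(v)$, the only values of $\psi_u$ which can be non-zero are, up to sign,
$$\psi_u(v,q)=x_qg_u,\qquad q\in N(u)\setminus\{v\}.$$
Suppose $x_qg_u\neq0$. Then $q\in C$, because $a\subseteq\supp g_u$. By (ii) some $p\in\{s,t\}$ does not cross $q$. As $x_pg_u$ and $x_qg_u$ are both non-zero, $\{p,q\}\cup\supp g_u$ contains no crossing pair, so $x_px_qg_u\ne0$. But $x_qx_u=0$, and \eqref{two} gives
$$x_px_qg_u=x_q(x_pg_u-x_ug_p)=x_q\,\varphi_v(u,p)=x_p\,\varphi_u(v,q)=0,$$
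a contradiction. Hence $\psi_u=0$.
\end{proof}

\section{Vanishing of $T^2$ for the dual associahedron}

It remains to find good pairs when $\K=\A_n$. If $i$ is a corner of a convex polygon with at least four corners, the \emph{ear} at $i$ is the diagonal joining the two neighbors of $i$. It separates $i$ from the rest of the polygon, so every diagonal crossing it ends at $i$ (see Figure \ref{fig}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.5]
\draw (0:1)--(45:1)--(90:1)--(135:1)--(180:1)--(225:1)--(270:1)--(315:1)--cycle;
\draw[thick] (90:1)--node[right]{$v$}(225:1);
\draw[dashed] (135:1)--node[below,pos=.75]{$s$}(45:1);
\draw[dashed] (180:1)--node[above,pos=.85]{$t$}(270:1);
\node at (90:1.17) {$i$};
\node at (225:1.17) {$j$};
\node at (.45,-.2) {$Q$};
\end{tikzpicture}
\caption{The ears at the two ends of $v$.}\label{fig}
\end{figure}

\begin{lemma}\label{ears}
If $\varphi$ is a homogeneous cocycle for $\A_n$ and $\varphi_v\neq0$, then there is a good pair for $\varphi$ at $v$.
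\end{lemma}

\begin{proof}
Choose $u,w\in N(v)$ with $m=\varphi_v(u,w)\ne0$. Then $u\neq w$ and
$$a\subseteq\supp m\subseteq a\cup\{u,w\}.$$
In particular $a$ is a face and $\supp m\subseteq C$. If $a$ meets $N(v)$, take $s=t\in a\cap N(v)$. This pair is good, since $c_t>0$ and nothing in $C$ crosses $t$.

Otherwise $v\in C$. Setting $q=v$ in \eqref{two} shows that $x_vm=0$, so $\supp m$ contains $u$ or $w$, say $u$. It follows that $u\in C$ and, since $m$ has degree $\bc+\epsilon_u+\epsilon_w$, that $c_z\ge0$ for all $z\ne w$.

The diagonals in $a$ cut the $n$-gon into convex cells, and two elements of $C$ can cross only if they are diagonals of the same cell. Let $Q$ be the cell having $u$ and $v$ as diagonals. Let $s$ and $t$ be the ears of $Q$ at the two ends $i$ and $j$ of $v$. They lie in $C\cap N(v)$. An element of $C$ crossing $s$ ends at $i$, and one crossing $t$ ends at $j$. This proves (i) and (ii).

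If $s=t$, then $Q$ is a quadrangle and $s=t=u\ne w$. So in any case one of the two ears differs from $w$. Calling that one $t$, we have (iii).
\end{proof}

\begin{theorem}\label{main}
For every $n\ge3$ and every commutative ring $k$ we have $T^2_{A_n}=0$.
\end{theorem}

\begin{proof}
We show that a homogeneous cocycle $\varphi$ is a coboundary by induction on the number of its non-zero components. If there are none, then $\varphi=0$. If $\varphi_v\ne0$, then Lemma \ref{ears} and Proposition \ref{remove} provide a coboundary $\psi$ such that $\varphi-\psi$ is homogeneous and has fewer non-zero components.
\end{proof}

\begin{remark}
The applications in \cite{CI14} use the join of $\A_n$ with a simplex, whose Stanley-Reisner ring is $A_n[y_0,\dots,y_m]$. The vanishing of its $T^2$ is Theorem \ref{main} over the ring $k[y_0,\dots,y_m]$, since the cokernel defining $T^2$ is the same whether the $y_i$ are regarded as variables or as coefficients. The proof also applies unchanged to joins $\A_{r_1}\ast\dots\ast\A_{r_l}$, with the $n$-gon replaced by a disjoint union of polygons.
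\end{remark}

\end{document}
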